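\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\P{\mathbb P}\def\R{\mathbb R}\def\Z{\mathbb Z}
\def\cK{\mathcal K}\def\cP{\mathcal P}\def\cA{\mathcal A}\def\cC{\mathcal C}
\def\e{\varepsilon}\def\bF{\overline F}\def\sT{\mathsf T}\def\st{\mathsf t}
\def\tod{\overset{d}{\longrightarrow}}

\title{Heavy-tailed ballistic deposition with $p$-sticking:\\ the full phase diagram and the critical tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In ballistic deposition with $p$-sticking, blocks with i.i.d.\ heights fall on $\Z$, and each of them is able to attach to a neighboring column with probability $p$. For heights with tail index $\alpha\in(0,2)$ we find the scaling limit of the interface height at time $T$ in every regime of $p=p_T$, answering a question of Comets, Dalmau and Saglietti. Once the height is centered, the ballistic limit holds if and only if $pT\to\infty$, and a continuous family of laws joins it to the stable limit of random deposition. For the critical tail $x^{-2}$ we obtain the exact first-order asymptotics, of order $T(\log T)^{3/4}$, and show that for fixed $p$ the fluctuations have size $T(\log T)^{-1/4+o(1)}$.
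\end{abstract}

\section{Introduction}

Random deposition and ballistic deposition are two basic models of a growing interface. In the first, falling blocks pile up in independent columns. In the second, which goes back to Vold \cite{Vold}, a block stops as soon as it touches the cluster, possibly from the side. For light-tailed blocks, ballistic deposition is expected to lie in the KPZ universality class. Laws of large numbers are known \cite{Sep,Pen}, and a linear bound on the variance was proved only recently \cite{Sud}.

More can be said when the block heights have a regularly varying tail of index $\alpha\in(0,2)$. Comets, Dalmau and Saglietti \cite{CDS} considered the mixture in which each block is ballistic with probability $p$. They proved that the rescaled height converges to a continuous last passage value $H$, of the kind introduced by Hambly and Martin \cite{HM}, provided that
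\[
p\ge T^{-\zeta}\quad\text{for some }\zeta<(2-\alpha)\wedge1 .
\]
They observed that their statement fails for larger $\zeta$, and asked for the correct scaling and for the existence of a limit in that range.

Our first contribution is a complete answer. The transition at $\zeta=2-\alpha$ comes from a deterministic drift and leaves the fluctuations unchanged. The law of the fluctuations depends only on $\lambda=\lim pT$. It is that of $H$ when $\lambda=\infty$, it is stable when $\lambda=0$, and in between it is a last passage value across independent stable processes.

Our second contribution concerns the endpoint $\alpha=2$, where $H$ is infinite. The closest earlier results are for last passage percolation (LPP) on $\Z^2$ with tails $c_0x^{-2}$. Ganguly, Ginsburg and Nam \cite{GGN} bounded the passage time from below by $cn(\log n)^{3/4}/\log\log n$, proved concentration on the scale $n$, and predicted that the fluctuations are smaller than $n$ by some power of $\log n$. Baslingker, Spivak and Vir\'ag \cite{BSV} then showed that the mean is of order $n(\log n)^{3/4}$, up to constant factors. For ballistic deposition we prove that the height divided by $T(\log T)^{3/4}$ converges, and we express the limit through a quadratic variational problem. The same is proved along the way for Poisson LPP. We then show that the fluctuations are indeed sublinear, and that their logarithmic exponent is $-1/4$.

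For $\alpha<2$ the main tool is a centered maximal inequality which is uniform in $p$, in the spirit of Martin's bounds for LPP \cite{Mar}. For $\alpha=2$ we add the blocks one range of heights at a time. Multiscale constructions of this kind appear in \cite{GGN,BSV}, and leading-order asymptotics for related Gaussian problems were obtained in \cite{OPW,COP}. The fluctuation exponent comes from two operations on an optimal path. One deletes a range of heights which contributes little, and the other duplicates a range which contributes much. Neither requires information on the curvature of the limit shape. We do not obtain a limit law for the critical fluctuations, and we do not address $\alpha>2$.

Sections 2 and 3 contain the models and the results, and Section 4 the LPP representation. In Section 5 we state the key propositions and derive the first two theorems from them. Sections 6 to 9 prove these propositions and the third theorem. Routine estimates are collected in Section 10.

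\section{Description of the models}

\subsection{The Ballistic Deposition model}

Blocks fall on the sites of $\Z$ according to independent Poisson processes of rate $1$. Each block has a height $\eta\ge0$ with distribution function $F$ and is \emph{sticky} with probability $p\in[0,1]$, all these choices being independent. We start from $h(\cdot,0)\equiv0$. A block falling on $x$ replaces $h(x)$ by $\max\{h(x-1),h(x),h(x+1)\}+\eta$ if it is sticky, and by $h(x)+\eta$ otherwise. We write $\bF=1-F$ and
\[
a_t:=\inf\{x\ge0:\bF(x)\le1/t\},\qquad m(x):=\E[\eta;\eta\le x],\qquad N:=T+pT^2 .
\]
We do not assume that $F$ is continuous.

\subsection{The limiting models}

Let $\cK:=\{(x,t)\in\R^2:|x|\le t\}$. A \emph{chain} is a finite sequence $z_0,z_1,\dots$ whose \emph{steps} $z_i-z_{i-1}$ lie in $\cK$. Fix $\alpha\in(0,2)$ and consider Poisson points $(x,t)\in\R\times[0,1]$ with weights $w>0$ and intensity $dx\,dt\,\alpha w^{-\alpha-1}dw$. We let $H=H_\infty$ be the supremum of the total weight of a chain starting at the origin. Up to time reversal, this is the limit in \cite{CDS}.

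For $\lambda\in[0,\infty)$, place \emph{gates} on $\Z\times[0,1]$ according to a Poisson process of rate $\lambda$. Independently, let $(\xi_x)_{x\in\Z}$ be i.i.d.\ stable processes with L\'evy measure $(1+\lambda)^{-1}\alpha w^{-\alpha-1}dw$ on $(0,\infty)$. They are centered so that $\xi_x(t)$ is the limit as $\delta\to0$ of the sum of the jumps larger than $\delta$ minus $tb_\delta/(1+\lambda)$, where $b_\delta:=\int_\delta^1\alpha w^{-\alpha}dw$. Define
\[
H_\lambda:=\max_\gamma\ \sum_{x\in\Z}\int_0^1\mathbf 1_{\gamma(t)=x}\,d\xi_x(t),
\]
the maximum being over the finitely many paths which start at $0$ and may move to a neighboring site only when they meet a gate. In particular $H_0$ is stable.

Finally, consider Poisson points with intensity $dx\,dt\,2w^{-3}dw$ and set, for $s>0$,
\begin{equation}\label{eq:G}
G(s):=\E\sup\Big\{\sum_iw_i-\sum_i\frac{(x_i-x_{i-1})^2}{2(t_i-t_{i-1})}\Big\}.
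\end{equation}
The supremum is over time-ordered sequences from $(0,0)$ to $(0,1)$ whose intermediate terms are Poisson points with weights $w_i\in(e^{-s},1]$. Models with this quadratic penalty are studied in \cite{BCK,BT,BSV}.

\section{Main Results}

We begin with the phase diagram for $\alpha<2$. Here $p=p_T\in[0,1]$ may depend on $T$ in any way, and limits may be taken along any sequence $T\to\infty$.

\begin{theorem}\label{th:1}
Let $\bF$ be regularly varying with index $-\alpha$, $\alpha\in(0,2)$. If $pT\to\lambda\in[0,\infty]$, then
\[
\frac{h(0,T)-Tm(a_N)}{a_N}\tod H_\lambda .
\]
The law of $H_\lambda$ is continuous in $\lambda\in[0,\infty]$. For $\lambda<\infty$ it is not the law of $aH+b$ for any $a>0$ and $b\in\R$.
\end{theorem}

Since $[0,\infty]$ is compact, this describes all possible behaviors. To compare it with \cite[Theorems 3.1 and 3.3]{CDS}, let $c_T$ be the usual centering for random deposition. It equals $0$ if $\alpha<1$, $Tm(a_T)$ if $\alpha=1$, and $T\E\eta$ if $\alpha>1$.

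\begin{corollary}\label{cor}
Under the same assumption on $F$, if $pT\to\infty$ then
\[
\frac{h(0,T)-c_T}{a_{pT^2}}\tod H .
\]
If $pT\not\to\infty$, no centering and scaling makes $h(0,T)$ converge to $H$.
\end{corollary}

In the range treated in \cite{CDS} one has $c_T=o(a_{pT^2})$, so their theorems are recovered. At their threshold both terms are visible: if $\bF(x)\sim x^{-\alpha}$ with $\alpha\in(1,2)$ and $p=T^{\alpha-2}$, then $h(0,T)/T$ converges in law to $\E\eta+H$.

We now turn to the critical tail.

\begin{theorem}\label{th:2}
The limit $\kappa:=\lim_{s\to\infty}G(s)/s$ exists in $(0,\infty)$. Suppose that $\bF(x)\sim c_0x^{-2}$ with $c_0>0$, that $pT\to\infty$, and that $\log(1/p)=o((\log pT)^{3/2})$. Then
\[
\frac{h(0,T)-T\E\eta}{\sqrt{c_0p}\;T(\log pT)^{3/4}}\longrightarrow C_*:=\Big(\frac{4\kappa}3\Big)^{3/4}\qquad\text{in }L^1 .
\]
\end{theorem}

The conditions on $p$ hold whenever $p\ge T^{-\zeta}$ for some $\zeta<1$. Our last result gives the size of the fluctuations.

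\begin{theorem}\label{th:3}
Fix $p\in(0,1]$ and suppose that $\bF(x)=c_0x^{-2}(1+O(1/\log x))$ with $c_0>0$. There exist $c,C>0$ such that, for all large $T$,
\[
\frac{c}{(\log\log T)^{6}}\,\frac{T}{(\log T)^{1/4}}\le\E\big|h(0,T)-\E h(0,T)\big|\le C\log\log T\,\frac{T}{(\log T)^{1/4}} .
\]
\end{theorem}

Here $a_{pT^2}$ is of order $T$, so no nondegenerate limit exists on that scale. Thus Corollary \ref{cor} has no analogue at $\alpha=2$ with the same normalization.

\section{Last passage percolation representation}

It is convenient to reverse time. A \emph{path} from $(x,s)$ to $(y,t)$ is a left-continuous step function $\gamma:[s,t]\to\Z$ with $\gamma(s)=x$ and $\gamma(t)=y$. Its jumps have size $\pm1$, and it may jump at time $u$ only if there is a sticky block at $(\gamma(u),u)$. It \emph{collects} the blocks at $(\gamma(u),u)$ for $s\le u<t$, and $W(\gamma)$ denotes their total height. By \cite[Proposition 5.1]{CDS}, which amounts to unfolding the deposition rule,
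\[
h(0,T)\overset d=\max_\gamma W(\gamma),
\]
where $\gamma$ ranges over the paths of duration $T$ from the origin. We work with this maximum throughout.

The sites reachable from $(x,s)$ form an interval whose ends move outwards as Poisson processes of rate $p$. After a time $u$ its mean size is at most $3+2pu$, even if a sticky block is added at $(x,s)$.

When $n:=pT$ is large we often measure time in units of $1/p$, so that sticky blocks have rate $1$ and paths have duration $n$. We always write
\[
S:=\log n,\qquad\e:=S^{-2},\qquad Q:=S^{20},\qquad\mathbb B:=[-n^2,n^2]\times[0,n^2].
\]
An event is \emph{overwhelming} if its complement has probability $O(n^{-k})$ for every $k$. Endpoints of paths are rounded to the nearest site when necessary. The next two lemmas are proved in Section \ref{sec:app}.

\begin{lemma}\label{lem:cone}
In rescaled time, the following event is overwhelming. For all $z,z'\in\mathbb B$ with $z'-z=(x,t)$ and $t\ge Q$, there is a path from $z$ to $z'$ if $|x|\le(1-\e)t$, and there is none if $|x|>(1+\e)t$.
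\end{lemma}

\begin{lemma}\label{lem:count}
Let $A,B\ge0$ and let $M\ge0$ be a random integer such that, for all $k\ge1$,
\[
\P(M\ge k)\le\int_{u_i>0,\ u_1+\dots+u_k<T}\ \prod_{i=1}^k(A+Bu_i)\,du .
\]
Then $\E M\le CT(A+\sqrt B)$, with $C$ universal.
\end{lemma}

For instance, in the original time units, mark each block with probability $\sigma$, and let $M$ be the largest number of marked blocks on a path. Count the $k$-tuples of marked blocks in which each is reachable from the previous one. These conditions involve disjoint time intervals, so the Mecke formula gives the hypothesis with $A=3\sigma$ and $B=2\sigma p$. Hence
\begin{equation}\label{eq:bern}
\E M\le CT(\sigma+\sqrt{\sigma p}).
\end{equation}
Likewise, for a planar Poisson process of intensity $\rho$, taking $A=0$ and $B=2\rho$ gives
\begin{equation}\label{eq:chain}
\E[\text{largest number of points on a chain of duration $r$ from the origin}]\le Cr\sqrt\rho .
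\end{equation}

\section{General outline of the proofs}

From now on the constants $c,C$ may depend on $F$. In the proof of Theorem \ref{th:3} they may also depend on $p$.

\subsection{The case $\alpha<2$}

As in \cite{HM,CDS}, we separate a few large blocks from the rest. The small blocks need not be negligible in our range of $p$. What matters is that all paths collect nearly the same amount from them.

\begin{proposition}\label{prop:max}
Give the blocks i.i.d.\ heights distributed as a square-integrable $Y\ge0$. There is a universal $C$ such that, for all $p\in[0,1]$ and $T>0$,
\[
\E\max_\gamma|W(\gamma)-T\E Y|\le C\sqrt N\Big(\|Y\|_2+\int_0^\infty\sqrt{p\wedge\P(Y>x)}\,dx\Big).
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:1}]
Write $h=h(0,T)$ and $a=a_N$, so that $N\bF(wa)\to w^{-\alpha}$ and $T/N\to1/(1+\lambda)$. Let $h^\delta$ be the maximum over paths when only heights above $\delta a$ are counted. Apply Proposition \ref{prop:max} to $Y=\eta\mathbf 1_{\eta\le\delta a}$. By Minkowski's inequality $\|Y\|_2\le\int_0^{\delta a}\bF^{1/2}$, so Karamata's theorem gives
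\[
\limsup_{T\to\infty}a^{-1}\E|h-h^\delta-Tm(\delta a)|\le C\delta^{1-\alpha/2}.
\]
Moreover, $T(m(a)-m(\delta a))/a\to b_\delta/(1+\lambda)$. Let $H^\delta_\lambda$ be defined like $H_\lambda$, but counting only weights or jumps above $\delta$, without centering. Then $H_\lambda^\delta-b_\delta/(1+\lambda)\to H_\lambda$ in probability as $\delta\to0$. For $\lambda<\infty$ this holds because there are finitely many paths. For $\lambda=\infty$ it follows by integrating \eqref{eq:chain} over the levels of the weights, which gives
\begin{equation}\label{eq:smallH}
\E[\text{supremum over chains of the sum of the weights below }\delta]\le C\delta^{1-\alpha/2}.
\end{equation}
It therefore suffices to show that $h^\delta/a\tod H^\delta_\lambda$ for fixed $\delta$.

Suppose $\lambda<\infty$, and divide time by $T$ and heights by $a$. The set of reachable sites is tight. On a finite set of sites, with probability tending to one, no block is both sticky and higher than $\delta$. The sticky blocks and the non-sticky blocks higher than $\delta$ are independent Poisson processes, which converge to the gates and to the jumps above $\delta$. The maximum is a continuous function of such a finite configuration when its times are distinct, so the claim follows.

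Suppose $\lambda=\infty$, and also divide space by $pT$. The blocks higher than $\delta$ in $[-2,2]\times[0,1]$ converge to the corresponding points in the definition of $H$. Almost surely, no two of these points, the origin included, have equal times or lie on a line of slope $\pm1$. Hence, by Lemma \ref{lem:cone}, with probability tending to one all paths stay in this box, and a set of these blocks lies on a path exactly when it forms a chain from the origin. The claim follows again.

To prove continuity, let $\lambda_k\to\lambda$. Choose $T_k\ge k$ and $p_k$ such that $p_kT_k\to\lambda$ and the law of the normalized height is within L\'evy distance $1/k$ of that of $H_{\lambda_k}$. Then apply the convergence just proved along this sequence. The last assertion of the theorem is checked in Section \ref{sec:type}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $pT\to\infty$, then $a_N\sim a_{pT^2}$ and $a_T=o(a_N)$. Karamata's theorem gives $c_T=Tm(a_T)+O(a_T)$. For every $\delta>0$,
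\[
0\le T(m(a_N)-m(a_T))\le\delta a_NT\bF(a_T)+a_NT\bF(\delta a_N)\le(\delta+o(1))a_N .
\]
So the two centerings differ by $o(a_N)$. If $pT\not\to\infty$, apply the convergence of types theorem along a subsequence on which $pT$ has a finite limit.
\end{proof}

\subsection{The case $\alpha=2$}\label{sec:crit}

We now measure time in units of $1/p$ and heights in units of $\sqrt{c_0/p}$. Let $\cP$ be a Poisson process of points $z=(x,t)\in\R^2$ with \emph{labels} $w>0$ and intensity $dz\,2w^{-3}dw$. Its law is preserved by the maps
\begin{equation}\label{eq:aff}
(z,w)\mapsto\big(Az+z_0,\ |\det A|^{1/2}w\big),\qquad A\in GL_2(\R),\ z_0\in\R^2 .
\end{equation}
Let each point with $w>\sqrt p$ produce a block at the nearest site, with height $\sqrt{p/c_0}\,a_{w^2/p}$, which is sticky with probability $p$. Since $p/w^2$ is uniform on $(0,1)$, this realizes the rescaled model. The height of a block is $w(1+o(1))$ as $w\to\infty$, uniformly in $p$. Under the assumptions of Theorem \ref{th:3} it is $w(1+O(1/\log w))$. We write $W_I(\gamma)$ for the total height of the blocks on $\gamma$ with labels in $I$.

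Let $\Phi:\cK\to[0,\infty)$ be superadditive and let $I\subset(0,\infty)$ be bounded away from $0$. Define
\[
L^\Phi_I(z,z'):=\max\Big\{\sum_iw_i+\sum_i\Phi(z_i-z_{i-1})\Big\},
\]
the maximum being over chains from $z$ to $z'$ whose intermediate terms are distinct points of $\cP$, other than $z$ and $z'$, with labels $w_i\in I$. Put
\[
\Psi_I^\Phi(z):=\E L_I^\Phi(0,z),\qquad L^\Phi_I(r):=\sup_{|x|\le r}L^\Phi_I(0,(x,r)),
\]
and omit $\Phi$ when it is zero. The function $\Psi_I^\Phi$ is superadditive and at least $\Phi$. Integrating \eqref{eq:chain} over the levels of the labels gives
\begin{equation}\label{eq:log}
\E L_{(a,b]}(r)\le Cr(1+\log(b/a)).
\end{equation}
We call $\Phi$ a \emph{profile} if it is concave and homogeneous of degree one.

The sum of the labels above $1$ that can be reached by time $n^2$, by paths or by chains, has $L^{3/2}$ norm polynomial in $n$. By H\"older's inequality, the complement of an overwhelming event thus makes a negligible contribution to each expectation below. We use this without further comment.

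\begin{proposition}\label{prop:cont}
The limit $\kappa$ exists in $(0,\infty)$, and $L_{(1,\infty)}(n)/(nS^{3/4})\to C_*$ in $L^1$. Moreover, $\E L_{(1,n^\beta]}(n)\le(C_*+o(1))\,n(\beta S)^{3/4}$ for each $\beta\in(0,1]$.
\end{proposition}

To pass between paths and chains we remove points which are too close in time.

\begin{lemma}\label{lem:thin}
Let $1\le D\le K\le n^2$ and $D\le r\le n^2$. Consider a time-ordered sequence of points with labels above $K$, lying on a path or on a chain of duration $r$ from the origin. \emph{Thin} it by deleting each term whose time is within $D$ of $0$, of $r$, or of the time of the next term. The maximum over all such sequences of the sum of the deleted labels has mean at most $CSrD/K$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:2}]
We first treat the labels up to $Q^2$, in the original units. The variable $Y=\eta\mathbf 1_{w\le Q^2}$ satisfies $Y\le CQ^2/\sqrt p$, $\P(Y>x)\le Cx^{-2}$ and $\E\eta-\E Y\le C\sqrt p$. By Proposition \ref{prop:max}, these blocks contribute $T\E\eta$ to every path, up to a uniform error with mean at most
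\[
C\sqrt p\,T\big(\sqrt{\log(1/p)}+\log Q\big)=o(\sqrt p\,TS^{3/4}).
\]
It remains to show that the largest sum $h^*$ of labels above $Q^2$ on a path satisfies $h^*/(nS^{3/4})\to C_*$ in $L^1$. Let $L^\pm$ be defined like $L_{(Q^2,\infty)}(n)$, with the cone $|x|\le(1\pm\e)t$ in place of $\cK$. Thin all sequences with $D=Q$. On the event of Lemma \ref{lem:cone}, a thinned sequence on a path is admissible for $L^+$, and a thinned chain for $L^-$ lies on a path. Hence $L^-\le h^*\le L^+$, up to errors with mean $o(n)$. By \eqref{eq:aff}, $L^\pm$ has the law of $\sqrt{1\pm\e}\,L_{(Q^2/\sqrt{1\pm\e},\infty)}(n)$. Now apply \eqref{eq:log} and Proposition \ref{prop:cont}.
\end{proof}

For Theorem \ref{th:3} the small blocks must be followed much more precisely. We assume its hypotheses in the next two propositions and take $n$ large. Let $h(r)$ and $h_K(r)$ be the maxima of $W$ and of $W_{\le K}:=W_{(0,K]}$ over paths of duration $r$ from the origin, and put
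\[
\Lambda(r):=\E h(r)/r .
\]
By Theorem \ref{th:2}, $\Lambda(n)\sim C_*S^{3/4}$. The first proposition replaces the blocks with labels up to $K$ by a deterministic profile.

\begin{proposition}\label{prop:hom}
For each $K\in[n^{1/5},n]$ there is a profile $\Phi_K$, even in $x$ and satisfying $\Phi_K(x,t)\le CSt$, such that the following event is overwhelming, uniformly in $K$. For all $z,z'\in\mathbb B$ with $z'-z=(x,t)$ and $t\ge KQ$:
\begin{enumerate}
\item[(U)] if $\gamma$ is a path from $z$ to $z'$, then $|x|\le(1+\e)t$ and $W_{\le K}(\gamma)\le\Phi_K(x,(1+\e)t)$;
\item[(L)] if $|x|\le(1-\e)t$, some path from $z$ to $z'$ has $W_{\le K}(\gamma)\ge\Phi_K(x,(1-\e)t)$.
\end{enumerate}
\end{proposition}

The second says that, in a weak sense, the relation $\Lambda\sim C_*S^{3/4}$ can be differentiated with respect to $S$.

\begin{proposition}\label{prop:inc}
\emph{(a)} For $1\le R\le n^{1/20}$ we have $\Lambda(n)\le\Lambda(n/R)+CS^{-1/4}\log(RQ)$.

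\emph{(b)} There is a constant $k_0$ such that, for all large $n$, some $n'\in[nQ^{-k_0},n]$ satisfies $\Lambda(n)\ge\Lambda(n')+2S^{-1/4}$.
\end{proposition}

The blocks with labels up to $n/Q$ contribute an almost deterministic amount. Part (a) shows that the remaining ones add little to it, and part (b) shows that they do add something. This gives the two halves of Theorem \ref{th:3}, as we explain in Section \ref{sec:end}.

\section{Proof of Proposition \ref{prop:max}}

The constant path $\gamma_0$ satisfies $\E|W(\gamma_0)-T\E Y|\le\sqrt T\|Y\|_2$. So it suffices to bound $\E(\max W-\min W)$, and we may assume that $p>0$ and $\|Y\|_2>0$.

Consider the random path which chooses uniformly among its three options at each sticky block. The blocks it collects form a marked Poisson process of rate $1$. Summing over all paths amounts to giving this path a factor $3$ per sticky block. Therefore, for real $\theta$,
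\begin{equation}\label{eq:many}
\E\sum_\gamma e^{\theta W(\gamma)}=\exp\Big\{T\big[(1+2p)\E e^{\theta Y}-1\big]\Big\}.
\end{equation}
For $\theta>0$ we have $(1+2p)\E e^{-\theta Y}-1\le2p-\theta\E Y+\theta^2\|Y\|_2^2/2$. Jensen's inequality with $\theta=2\sqrt p/\|Y\|_2$ then yields
\[
\E\min W\ge T\E Y-2T\sqrt p\,\|Y\|_2 .
\]

For the maximum, let $b:=\inf\{x\ge0:\P(Y>x)\le p\}$ and write
\[
Y=Y'+\int_b^\infty\mathbf 1_{Y>x}\,dx,\qquad Y':=Y\wedge b .
\]
For $x\ge b$ we have $\P(Y>x)\le p$. So, by \eqref{eq:bern}, the integral contributes at most $CT\sqrt p\int_b^\infty\sqrt{\P(Y>x)}\,dx$ to $\E\max W$. If $b>0$, then $\|Y'\|_2^2\ge pb^2$, so $\theta:=\sqrt p/\|Y'\|_2$ satisfies $\theta Y'\le1$. It follows that
\[
(1+2p)\E e^{\theta Y'}-1\le(1+2p)(1+\theta\E Y'+p)-1\le\theta\E Y'+7p .
\]
By \eqref{eq:many} and Jensen's inequality, $Y'$ contributes at most $T\E Y+7T\sqrt p\,\|Y\|_2$. Since $T\sqrt p\le\sqrt N$, the proof is complete.\qed

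\section{Proof of Proposition \ref{prop:cont}}

\subsection{Averaging over a range of labels}

Let $I$ and $J$ be disjoint. We may first choose a chain with labels in $J$, and then fill each of its steps optimally using the independent points with labels in $I$. This gives
\begin{equation}\label{eq:fill}
\E L^\Phi_{I\cup J}\ge\E L_J^{\Psi_I^\Phi},
\end{equation}
both for a fixed and for a free endpoint.

For a converse we need concentration. Let $\Phi$ be a profile, let $I\subset(1,K]$ and put $L=L_I^\Phi(z,z')$. Removing a point lowers $L$ by an amount in $[0,K]$, and by superadditivity of $\Phi$ these amounts add up to at most $L$. Thus $L/K$ is self-bounding, and \cite[Theorem 6.12]{BLM} gives
\begin{equation}\label{eq:conc}
\P(|L-\E L|\ge y)\le2\exp\Big\{-\frac{y^2}{2K(\E L+y)}\Big\}.
\end{equation}
That theorem concerns functions of finitely many independent variables. One applies it to binomial approximations of $\cP$ and passes to the limit.

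\begin{lemma}\label{lem:avg}
Let $\Phi$ be a profile and $\Theta\ge\Phi$ be superadditive. Let $Q\le\ell\le r\le n^2$, $I\subset(1,\ell/Q]$ and $J\subset(\ell,\infty)$. Suppose that $\Psi_I^\Phi(z)\le\min\{\Theta(z)+\e\ell,\,S^2\ell\}$ for all $z\in\cK$ of duration at most $\ell$. Then
\[
\E L^\Phi_{I\cup J}(r)\le\E L_J^\Theta(r)+C\e r .
\]
The same holds if the labels in $I$ are counted with a factor $\sqrt2$ in both $\Psi_I^\Phi$ and $L^\Phi_{I\cup J}$.
\end{lemma}

\begin{proof}
Consider the origin and the points of $\cP$ in $\cK$ with time at most $r$ and label above $1$. By \eqref{eq:conc} and the Mecke formula, with overwhelming probability every pair $z,z'$ of them with $z'-z\in\cK$ of duration at most $\ell$ satisfies
\[
L_I^\Phi(z,z')\le\Theta(z'-z)+2\e\ell .
\]
Indeed, the mean number of pairs is polynomial in $n$, and each fails with probability at most $2e^{-cQ/S^6}$.

Given a chain, cut it at its points with labels in $J$ and at its last Poisson point. Subdivide each resulting stretch greedily: move to the furthest term within time $\ell$, or to the next term if there is none. Each piece either has duration at most $\ell$ or is a single step, and two consecutive pieces of a stretch last longer than $\ell$. If $M$ is the number of points with labels in $J$, there are thus at most $2r/\ell+M+2$ pieces.

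The value of a piece exceeds $\Theta$ of its displacement by at most $2\e\ell$. A cut point with label in $I$ adds at most $\e\ell$. Sum these bounds and use the superadditivity of $\Theta$. By \eqref{eq:chain}, the maximum of $M$ over chains has mean at most $Cr/\ell$, and the lemma follows.
\end{proof}

We apply these bounds to the profiles $g\tau$, where $g\ge0$ and $\tau(x,t):=\sqrt{t^2-x^2}$. Hyperbolic rotations preserve $\cK$, $\tau$ and area. Hence $\Psi_I^{g\tau}(z)=\psi_I^g(\tau(z))$ for a superadditive function $\psi_I^g$ with $\psi_I^g(t)\ge gt$. For $g>0$, applying \eqref{eq:aff} with $(x,t)\mapsto(g^{1/3}x,g^{-1/3}t)/K$ gives
\begin{equation}\label{eq:resc}
\psi^g_{(Ke^{-s},K]}(Kg^{1/3})=K\big(g^{4/3}+G_g(s)\big).
\end{equation}
Here $G_g(s)$ is defined as in \eqref{eq:G}, except that the cost per unit time of moving at speed $u$ is no longer $u^2/2$. It is
\[
\frac{u^2}{1+\sqrt{1-g^{-4/3}u^2}}\quad\text{if }|u|\le g^{2/3},\qquad+\infty\quad\text{otherwise}.
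\]
This cost decreases to $u^2/2$ as $g\uparrow\infty$, so $0<G_g(s)\uparrow G(s)$. We also need the bound
\begin{equation}\label{eq:Glin}
G(s)\le C(1+s),
\end{equation}
which follows from \cite[Theorem 2]{BSV} and whose proof is recalled in Section \ref{sec:G}. Let $\underline\kappa\le\overline\kappa<\infty$ be the lower and upper limits of $G(s)/s$.

\subsection{The lower bound}

Fix $s>0$ and $\delta\in(0,1)$, and put $D:=1+G(s)$. Suppose that $g>0$ and $K\ge2$ satisfy
\begin{equation}\label{eq:ind}
\psi^0_{(1,K]}(t)\ge gt-DK\qquad\text{for all }t\ge0 .
\end{equation}
By superadditivity this holds for $K_0=2$ and $g_0=1\wedge\psi^0_{(1,2]}(1)$. Set $K':=e^sDK/\delta$, $J:=(K'e^{-s},K']$ and $g':=g/(1-\delta)$. Every label $w\in J$ satisfies $w-DK\ge(1-\delta)w$. Using \eqref{eq:fill}, and then \eqref{eq:resc} with superadditivity, we get
\[
\psi^0_{(1,K']}(t)\ge(1-\delta)\psi_J^{g'}(t)-DK\ge gt+(1-\delta)G_{g'}(s)\big(g'^{-1/3}t-K'\big)-K' .
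\]
So \eqref{eq:ind} holds with $K'$ in place of $K$ and $g+(1-\delta)^{4/3}G_{g'}(s)g^{-1/3}$ in place of $g$.

Iterating, we obtain pairs $(g_j,K_j)$ with $K_j=2(e^sD/\delta)^j$, $g_j\to\infty$ and
\[
g_{j+1}^{4/3}-g_j^{4/3}\longrightarrow\tfrac43(1-\delta)^{4/3}G(s).
\]
Using the largest $j$ with $K_j\le n$, we find
\[
\liminf_{n\to\infty}\frac{\psi^0_{(1,n]}(n)}{nS^{3/4}}\ge(1-\delta)\Big(\frac43\cdot\frac{G(s)}{s+\log(D/\delta)}\Big)^{3/4}.
\]
By \eqref{eq:Glin}, $\log D=o(s)$. Letting $s\to\infty$ along a suitable sequence, and then $\delta\to0$, gives
\begin{equation}\label{eq:low}
\liminf_{n\to\infty}\frac{\psi^0_{(1,n]}(n)}{nS^{3/4}}\ge\Big(\frac{4\overline\kappa}3\Big)^{3/4}.
\end{equation}
The previous display also shows that the left-hand side is strictly positive.

\subsection{The upper bound}

Fix $\beta\in(0,1]$ and an integer $k\ge1$. Put $\ell_j:=n^{\beta j/k}$ and $I_j:=(\ell_{j-1},\ell_j/Q]$ for $1\le j\le k$. Let $s:=\beta S/k+\log Q$ and $\Gamma:=1\vee G(s)$. Define $u_0=1$, $u_j=u_{j-1}+u_{j-1}^{-1/3}$ and $g_j:=\Gamma^{3/4}u_j$. Then $g_j=g_{j-1}+\Gamma g_{j-1}^{-1/3}$, and $u_k\sim(4k/3)^{3/4}$ as $k\to\infty$.

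With $K=\ell_jQ$ we have $I_j\subset(Ke^{-s},K]$ and $t^*:=Kg_{j-1}^{1/3}\ge\ell_jQ$. For $0<t\le\ell_j$, superadditivity and \eqref{eq:resc} give
\[
\psi_{I_j}^{g_{j-1}}(t)\le\frac{g_jt^*}{\lfloor t^*/t\rfloor}\le(1+2/Q)\,g_jt .
\]
Since $g_j=O(S^{3/4})$, Lemma \ref{lem:avg} applies with $\ell=\ell_j$, $\Phi=g_{j-1}\tau$, $\Theta=g_j\tau$, $I=I_j$ and $J=\bigcup_{i>j}I_i$. Applying it for $j=1,\dots,k$ in turn yields
\[
\E L_{I_1\cup\dots\cup I_k}(n)\le g_kn+Ck\e n .
\]
By \eqref{eq:log}, the other labels in $(1,n^\beta]$ add at most $Ckn\log Q$. Therefore
\begin{equation}\label{eq:up}
\E L_{(1,n^\beta]}(n)\le nu_k\big(1\vee G(\beta S/k+\log Q)\big)^{3/4}+Ckn\log Q .
\end{equation}

Take $\beta=1$, let $n\to\infty$ along a sequence on which $G(s)/s\to\underline\kappa$, and then let $k\to\infty$. Comparing with \eqref{eq:low} shows that $\underline\kappa=\overline\kappa>0$. The last claim of the proposition now follows from \eqref{eq:up}.

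Finally, the labels above $n$ which are reachable by time $n$ have a sum with mean $2n$. So both sides of the inequality $L_{(1,\infty)}(n)\ge L_{(1,n]}(0,(0,n))$ have mean $(C_*+o(1))nS^{3/4}$. By \eqref{eq:conc}, the right-hand side is within $O(nS^{3/8})$ of its mean in $L^1$. This proves the convergence in $L^1$.\qed

\section{Proof of Proposition \ref{prop:hom}}

For $y\in\Z$ and $u\ge0$, let $\sT(y,u)$ be the infimum of the times $t$ at which some path from the origin to $(y,t)$ has $W_{\le K}\ge u$. Let $\st(y,u)$ be its mean. The function $\st$ is even in $y$, nondecreasing in $u$, and subadditive by the strong Markov property. Moreover, $\st(y,0)=|y|$ and $\st(0,u)\le C(1+u)$. Put $\ell:=\lceil KS^8\rceil$ and $\delta:=\e/10$.

\subsection{Step 1: concentration of passage times}

We use the martingale of Aldous \cite{Ald}, which was applied to ballistic deposition with unit blocks by Sudijono \cite{Sud}. Let $Z_t(x)$ be the largest value of $W_{\le K}$ over paths from the origin to $(x,t+)$, or $-\infty$ if there is none. This is a nonexplosive Markov jump process. A block at $x$ adds at most $2K$ to $Z(x)$ and, if sticky, raises $Z(x\pm1)$ to at least the new value of $Z(x)$. The dynamics is increasing in time and preserves the order of configurations.

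Let $f(Z)$ be the mean hitting time of $\{Z(y)\ge u\}$ starting from $Z$. If a block at $x$ changes $Z$ into $Z'$, then
\[
0\le f(Z)-f(Z')\le B:=CK .
\]
Indeed, the process started from $Z$ dominates $Z'$ once $x$ has received a total height $2K$ from labels up to $K$, followed by a sticky block. This takes a mean time at most $CK$.

Before the hitting time, conditioning on the first jump shows that $f(Z)-f(Z')$ has integral $1$ against the jump rates. Its square thus has integral at most $B$. Since $e^{-a}\le1-a+a^2$ for $|a|\le1$, the process
\[
\exp\big\{\theta(f(Z_t)+t-\st)-\theta^2Bt\big\},
\]
stopped at $\sT$, is a supermartingale for $|\theta|\le1/B$. Fatou's lemma and Markov's inequality with $\theta=\pm\delta/B$ give
\[
\P\big(|\sT-\st|>\delta(\sT+\ell/2)\big)\le2e^{-\delta^2\ell/(2B)}\le2e^{-cS^4}.
\]
We take a union bound over integer starting points and targets. Since the arrival time is monotone in the starting time and in $u$, we conclude that with overwhelming probability
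\begin{equation}\label{eq:T}
|\sT-\st|\le\delta(\sT+\ell)
\end{equation}
for all starting points and targets in $\Z\times\R_+$ with coordinates at most $n^3$ in absolute value.

\subsection{Step 2: construction of the profile}

The following convex hull argument is in the spirit of Alexander \cite{Ale}. Let $\cA:=\{(y,u):\st(y,u)\le\ell\}$. This set contains $(\pm\ell,0)$, and its elements satisfy $|y|\le\ell$. They also satisfy $u\le CS\ell$, because $\P(h_K(3\ell)\ge u)\ge2/3$, while $\E h_K(3\ell)\le CS\ell$ by Proposition \ref{prop:max}. Let $\cC$ be the closed convex hull of $\cA/\ell$, and define
\[
\Phi_K(x,t):=\max\{u:(x,u)\in t\,\cC\},\qquad(x,t)\in\cK .
\]
This is an even profile bounded by $CSt$. We check (U) and (L) on the event \eqref{eq:T}.

For (U), cut the path into $j=\lceil t/((1-2\delta)\ell)\rceil$ pieces of duration at most $(1-2\delta)\ell$. By \eqref{eq:T}, the displacement and weight of each piece form an element of $\cA$. (A piece cannot leave the range of \eqref{eq:T}, since it would first reach a target in that range which is too large to lie in $\cA$.) Rounding changes the displacement by at most $1$, so
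\[
(x,W_{\le K}(\gamma))\in(j\ell+1)\,\cC\subset(1+\e)t\,\cC .
\]

For (L), let $u=\Phi_K(x,(1-\e)t)$ and let $y$ be the rounded displacement. By Carath\'eodory's theorem, $(y,u)$ is within distance $2$ of a combination of three elements of $\cA$ with nonnegative coefficients adding up to $(1-\e)t/\ell$. Round these coefficients down. Subadditivity then gives $\st(y,u)\le(1-\e)t+CS\ell$. Since $t\ge KQ$, \eqref{eq:T} shows that the target is reached before time $t$. The path then stays where it is.\qed

\section{Proofs of Proposition \ref{prop:inc} and Theorem \ref{th:3}}

\subsection{Preliminaries}

Let $\Phi=\Phi_K$ and $\phi_K:=\Phi(0,1)$. Since $\Phi(\cdot,t)$ is maximal at $0$, Proposition \ref{prop:hom} gives
\begin{equation}\label{eq:hK}
\E|h_K(r)/r-\phi_K|\le C/S\qquad\text{for }KQ\le r\le n^{3/2}.
\end{equation}
Next, let $J\subset(KQ^2/2,\infty)$ and $KQ^2\le r\le n^{3/2}$. We claim that, for paths of duration $r$,
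\begin{equation}\label{eq:cmp}
\E L_J^\Phi((1-\e)r)-CrS^{-1/4}\le\E\max_\gamma(W_{\le K}+W_J)(\gamma)\le\E L_J^\Phi((1+\e)r)+CrS^{-1/4}.
\end{equation}
Indeed, exchanging heights and labels in $J$ costs at most $(C/S)\E h(r)\le CrS^{-1/4}$, and thinning with $D=KQ$ costs at most $CSr/Q$. For the upper bound, apply (U) between consecutive retained points, the two ends of the path included. This produces a chain for the image of $\cP$ under $(x,t,w)\mapsto(x,(1+\e)t,w)$. That image has smaller intensity than $\cP$, so it is contained in a copy of $\cP$. For the lower bound, the image of $\cP$ under $(x,t,w)\mapsto(x,(1-\e)t,w)$ contains a copy of $\cP$. Pull back an optimal chain for this copy and thin it, which does not decrease the sum of the $\Phi$ terms. Then apply (L) to each step. The upper bound remains valid if some of the labels in $J$, and the corresponding heights, are counted with a factor $\sqrt2$.

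Let $\gamma^*$ be an optimal path for $h(n)$, and define the measure
\[
\mu(I):=\E W_I(\gamma^*)/n .
\]
Its total mass is $\Lambda(n)\sim C_*S^{3/4}$. Each of $(0,n^{1/4}]$ and $(n^{3/4},\infty)$ has mass at most $(C_*+o(1))(S/4)^{3/4}$. This follows from the upper bound in the proof of Theorem \ref{th:2}, restricted to these labels, together with Proposition \ref{prop:cont} and the identity $L_{(n^{3/4},\infty)}(n)\overset d=n^{3/4}L_{(1,\infty)}(n^{1/4})$. Since $2\cdot4^{-3/4}<1$, we obtain
\begin{equation}\label{eq:mid}
\mu\big((n^{1/4},n^{3/4}]\big)\ge cS^{3/4}.
\end{equation}

\subsection{Deleting a range: proof of Proposition \ref{prop:inc}(a)}

The interval $[n^{1/4},n^{1/2}]$ contains at least $cS/\log(RQ)$ disjoint intervals of the form $(K,2RKQ^2]$. One of them has $\mu$-mass at most $CS^{-1/4}\log(RQ)$. Fix this $K$ and put $J:=(2RKQ^2,\infty)$. By \eqref{eq:cmp},
\[
n\Lambda(n)\le\E L_J^\Phi((1+\e)n)+CnS^{-1/4}\log(RQ).
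\]
Now divide space, time and labels by $R':=R(1+\e)/(1-\e)\le2R$. This closes the gap in the labels. Since $\Phi$ is homogeneous, \eqref{eq:aff} and \eqref{eq:cmp} give
\[
\E L_J^\Phi((1+\e)n)=R'\,\E L^\Phi_{J/R'}\big((1-\e)n/R\big)\le\frac{R'}R\,n\big(\Lambda(n/R)+CS^{-1/4}\big).
\]
As $R'/R=1+O(S^{-2})$, part (a) follows.\qed

\subsection{Duplicating a range: proof of Proposition \ref{prop:inc}(b)}

We first look for a range which contributes much and is flanked by two which contribute little. Let $K_i:=n^{1/4}Q^{2i}$ and $\mu_i:=\mu((K_i,K_{i+1}])$. For a fixed integer $k$, consider the numbers
\[
(\sqrt2-1)(\mu_{i+1}+\dots+\mu_{i+k})-\mu_i-\mu_{i+k+1},\qquad-k\le i\le\lceil S/(4\log Q)\rceil .
\]
By \eqref{eq:mid} their sum is at least $(ck-C)S^{3/4}$. Choose $k$ with $ck-C\ge1$. For large $n$, one of the numbers is then at least $S^{-1/4}\log Q$. For the corresponding $i$, put
\[
K:=K_i\in[n^{1/5},n^{4/5}],\qquad I:=(KQ^2,KQ^{2k+2}],\qquad J:=(KQ^{2k+4},\infty).
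\]
A hat will indicate that the labels in $I$ are counted with a factor $\sqrt2$. Evaluating $W_{\le K}+\sqrt2W_I+W_J$ at $\gamma^*$ and using \eqref{eq:cmp}, we get, with $r:=(1+\e)n$,
\begin{equation}\label{eq:boost}
\E\widehat L^\Phi_{I\cup J}(r)\ge n\big(\Lambda(n)+S^{-1/4}(\log Q-C)\big).
\end{equation}

We now show that two copies of the range $I$ are as good as one copy with the factor $\sqrt2$. Put $\ell:=KQ^{2k+3}$, $R:=Q^{2k+2}$ and
\[
I':=(I/\sqrt2)\cup(RI/\sqrt2),\qquad\Theta(z):=\Psi^\Phi_{I'}(Rz)/R .
\]
The union is disjoint, and $\Theta$ is superadditive and at least $\Phi$.

\begin{lemma}\label{lem:dup}
If $z\in\cK$ has duration at most $\ell$, then $\widehat\Psi_I^\Phi(z)\le\Theta(z)+\e\ell$.
\end{lemma}

\begin{proof}
Write $z=(vt,t)$ with $t>0$. Let $\pi$ be an optimal chain for $\widehat L_I^\Phi(0,z)$, and let its steps have durations $t_i$ and speeds $v_i$. Let $U$ be the sum of its labels and $P:=\sum_it_i\Phi(v_i,1)$, so that $\widehat\Psi_I^\Phi(z)=\sqrt2\,\E U+\E P$. For $|u|\le1$ define
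\[
A_u(x,s):=\big((x+us)/2,\ s\big).
\]
This linear map sends $\cK$ into itself and has determinant $1/2$. By concavity,
\begin{equation}\label{eq:half}
\Phi(A_u(x,s))\ge\tfrac12\Phi(x,s)+\tfrac12s\,\Phi(u,1).
\end{equation}

By \eqref{eq:aff}, the points with labels in $RI/\sqrt2$ contain a chain distributed as $RA_v\pi$, with total label $RU/\sqrt2$. It runs from $0$ to $Rz$, and its $i$-th step is $(Rt_i/t)A_{v_i}z$. Condition on this chain. Along its $i$-th step, lay $\lfloor Rt_i/t\rfloor$ consecutive chains, each distributed as a translate of $A_{v_i}\pi'$, where $\pi'$ is an independent copy of $\pi$. By \eqref{eq:aff} again, this can be done using the points with labels in $I/\sqrt2$. By \eqref{eq:half}, each of these chains has conditional mean value at least
\[
b_i:=\E U/\sqrt2+\tfrac12\E P+\tfrac12t\,\Phi(v_i,1),
\]
and $b_i\le CS\ell$. The junctions which are not Poisson points can be erased, since $\Phi$ is superadditive. Hence
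\[
\Psi^\Phi_{I'}(Rz)\ge\frac{R\,\E U}{\sqrt2}+\E\sum_i\Big(\frac{Rt_i}t-1\Big)b_i\ge R\big(\sqrt2\,\E U+\E P\big)-CS\ell\,\E\#\{\text{steps of }\pi\}.
\]
By \eqref{eq:chain}, the last expectation is at most $1+C\ell/(KQ^2)\le CR/Q$. Dividing by $R$ completes the proof.
\end{proof}

We also have $\widehat\Psi_I^\Phi(z)\le CS\ell$ for these $z$, so Lemma \ref{lem:avg} applies. Using it, then dilating by $R$, and then using \eqref{eq:fill}, we find
\[
\E\widehat L^\Phi_{I\cup J}(r)-C\e r\le\E L_J^\Theta(r)=\frac1R\,\E L_{RJ}^{\Psi^\Phi_{I'}}(Rr)\le\frac1R\,\E L^\Phi_{I'\cup RJ}(Rr).
\]
Put $\tilde n:=Rr/(1-\e)$. By \eqref{eq:cmp}, the right-hand side is at most $n(\Lambda(\tilde n)+CS^{-1/4})$. Together with \eqref{eq:boost}, this gives $\Lambda(\tilde n)\ge\Lambda(n)+2S^{-1/4}$ for large $n$. The map $n\mapsto\tilde n$ is continuous and $n\le\tilde n\le nQ^{2k+3}$, so every large number is of the form $\tilde n$. This proves (b) with $k_0=2k+3$.\qed

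\subsection{Conclusion of the proof of Theorem \ref{th:3}}\label{sec:end}

\noindent\textbf{Upper bound.} Let $n^{0.99}\le K\le n/Q$ and $r:=K/Q$. Concatenating paths gives $\E h_K(n)\ge\lfloor n/r\rfloor\E h_K(r)$. The blocks with labels above $K$ which are reachable by time $r$ have mean total height at most $Cr^2/K=Cr/Q$. With \eqref{eq:hK}, this gives $\phi_K\ge\Lambda(r)-C/S$. By Proposition \ref{prop:inc}(a),
\begin{equation}\label{eq:top}
\Lambda(n)\le\phi_K+CS^{-1/4}\log(n/K).
\end{equation}
Take $K=n/Q$. Since $h(n)\ge h_K(n)$, \eqref{eq:hK} and \eqref{eq:top} yield
\[
\E|h(n)-n\phi_K|\le\E\big(h(n)-h_K(n)\big)+Cn/S\le CnS^{-1/4}\log S .
\]
This implies the upper bound.

\medskip\noindent\textbf{Lower bound.} We show that the profile is rather flat near speed zero, so that a single large block can be reached at small cost. Let now $K_j:=nQ^{-k_0-1-2j}$ and $X_j:=\mu((K_j,\infty))$. Take $n'$ from Proposition \ref{prop:inc}(b). By \eqref{eq:hK},
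\[
\E h_{K_0}(n)/n\le\E h_{K_0}(n')/n'+C/S\le\Lambda(n')+C/S,
\]
and therefore $X_0\ge S^{-1/4}$. Since $X_j\le CS^{3/4}$ for all $j$, some $j\le2\log S$ satisfies $X_{j+1}\le2X_j$. Put
\[
K:=K_{j+1},\qquad X:=X_j\ge S^{-1/4},\qquad d:=\log(n/K)\le C(\log S)^2 .
\]

Take the points of $\gamma^*$ with labels above $K_j=KQ^2$, thin them with $D=KQ$, and add the two ends of the path. Let $V$ be the sum of the absolute spatial increments of this sequence. Off the event of Proposition \ref{prop:hom}, let the sequence be empty and $V=0$. By (U), $v:=\E V/((1+\e)n)$ lies in $[0,1]$.

As $\Phi$ is even and superadditive, (U) gives $W_{\le K}(\gamma^*)\le\Phi(V,(1+\e)n)$ on that event. By Jensen's inequality, $\Lambda(n)-X_{j+1}\le\Phi(v,1)+C/S$. Since $\Lambda(n)\ge\phi_K-C/S$, we obtain
\begin{equation}\label{eq:def}
\phi_K-\Phi(v,1)\le3X .
\end{equation}

Next we bound $v$ from below. Consider a planar Poisson process of intensity $\rho$, and all time-ordered sequences of its points in $\R\times[0,n]$, started at the origin. Let $M$ be the number of points of such a sequence and $V'$ its spatial variation. For $\theta>0$,
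\[
\E\sup(M-\theta V')\le\log\E\sum e^{M-\theta V'}=\log\sum_{q\ge0}\frac{(2e\rho n/\theta)^q}{q!}=\frac{2e\rho n}\theta .
\]
Optimizing in $\theta$, we see that the mean number of retained points with label above $y$ is at most $Cn\sqrt v/(y\vee KQ^2)$. We integrate this over $y\le nQ$. The labels above $nQ$ and the deleted points contribute at most $CSn/Q$. Thus $X\le Cd\sqrt v+C/S$, so that $v\ge c_1(X/d)^2$ for some constant $c_1>0$.

Set $v_0:=c_1S^{-1/2}/d^2\le v$. By concavity and \eqref{eq:def},
\begin{equation}\label{eq:flat}
\phi_K-\Phi(u,1)\le\frac{v_0}v\,3X\le3S^{-1/4}\qquad\text{for }|u|\le v_0 .
\end{equation}
Let $A$ be a large constant. Suppose that the rectangle $[-v_0n/4,v_0n/4]\times[n/3,2n/3]$ contains a point $(x,t)$ with label above $AdnS^{-1/4}$. This has probability at least $cA^{-2}d^{-4}$. Use (L) to go from the origin to $(x,t)$, and from there to $(x,n)$. By \eqref{eq:flat} and \eqref{eq:top}, for $A$ large enough,
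\[
h(n)\ge n\phi_K-4nS^{-1/4}+\tfrac12AdnS^{-1/4}\ge\E h(n)+dnS^{-1/4}.
\]
Since (L) holds with overwhelming probability, we conclude that
\[
\E|h(n)-\E h(n)|\ge cd^{-3}nS^{-1/4}\ge cnS^{-1/4}(\log S)^{-6}.
\]
This completes the proof of Theorem \ref{th:3}.\qed

\section{Technical Appendix}\label{sec:app}

\subsection{Proof of Lemma \ref{lem:cone}}

Let $\mathcal N$ be a Poisson process of rate $1$ and let $\delta=\e/2$. The maximal inequality for the martingales $\exp\{\pm\delta\mathcal N(u)-u(e^{\pm\delta}-1)\}$ gives
\[
\P\big(|\mathcal N(u)-u|>\delta u+S^4\text{ for some }u\big)\le2e^{-S^2/2}.
\]
Apply this to both ends of the reachable interval, for every integer starting point within distance $2$ of $\mathbb B$. The interval reachable from $(x,s)$ lies between those reachable from $(x,\lfloor s\rfloor+1)$ and from $(x,\lfloor s\rfloor)$. Finally, $S^4+O(1)\le\e t/2$ when $t\ge Q$.\qed

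\subsection{Proof of Lemma \ref{lem:count}}

Put $\theta_0:=4(A+\sqrt B)$. For positive $\theta\ge\theta_0$, inserting the factor $e^{\theta(T-\sum u_i)}$ in the integral gives
\[
\P(M\ge k)\le e^{\theta T}\Big(\frac A\theta+\frac B{\theta^2}\Big)^k\le e^{\theta T}\Big(\frac{\theta_0}{4\theta}\Big)^k .
\]
If $\theta_0T\ge1$, take $\theta=\theta_0$ and sum the bounds $1\wedge e^{\theta_0T-k}$. Otherwise take $\theta=1/T$ and sum the geometric series.\qed

\subsection{Proof of Lemma \ref{lem:thin}}

The reachable labels above $K$ within time $D$ of $0$ or of $r$ have a sum with mean at most $CrD/K$. The same bound holds for the reachable labels above $n^4$.

Let $M_y$ be the largest number of successive disjoint pairs of points, along a single path or chain, such that in each pair the first label exceeds $y\vee K$, the second exceeds $K$, and the times differ by at most $D$. At most $2M_y$ terms with label above $y$ are deleted because of the next term. In the Mecke formula, integrating over the second point of a pair gives a factor at most $K^{-2}\int_0^D(3+2u)\,du\le4D^2/K^2$. So Lemma \ref{lem:count} applies with $A=3\rho$ and $B=2\rho$, where $\rho=4D^2K^{-2}(y\vee K)^{-2}\le4$. It gives
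\[
\E M_y\le\frac{CrD}{K(y\vee K)} .
\]
Integrating over $y\in(0,n^4)$ proves the lemma.\qed

\subsection{Proof of \eqref{eq:Glin}}\label{sec:G}

This is the insertion argument of \cite{BSV}, included for completeness. Since $G$ is nondecreasing, we may take $s=k\log2$. Say that a label in $(2^{-i},2^{1-i}]$ has level $i$. Points of level $i$ have intensity at most $4^i$. Given a sequence, let $\pi_i$ be its subsequence of levels up to $i$, with the same endpoints. Let $n_i$ be its number of points of level $i$, and let $E_i$ be the increase in penalty from $\pi_{i-1}$ to $\pi_i$. Then $U_i:=\sum_{j\le i}(2n_j-2^jE_j)$ depends only on $\pi_i$, and the value of the sequence is at most
\[
\sum_{i=1}^k2^{-i}(U_i-U_{i-1})=2^{-k}U_k+\sum_{i<k}2^{-i-1}U_i .
\]
It thus suffices to prove that $\E\sum_{\pi_i}e^{U_i}\le e^{C2^i}$, since then $\E\sup U_i\le C2^i$.

Insert $q\ge1$ points of level $i$ in a step of $\pi_{i-1}$ of duration $t$, splitting it into durations $t_0,\dots,t_q$. The Gaussian integral over their positions equals
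\[
(2\pi2^{-i})^{q/2}(t_0\cdots t_q/t)^{1/2}\le(2\pi2^{-i}t/q)^{q/2},
\]
and their times range over a set of volume $t^q/q!$. The mean of the sum over all insertions in this step is therefore at most
\[
\sum_{q\ge0}\Big(\frac{(C2^it)^q}{q!}\Big)^{3/2}\le e^{\frac32C2^it}.
\]
Multiplying over the steps, whose durations add up to $1$, and then over the levels gives the required bound.\qed

\subsection{The laws $H_\lambda$ and $H$ are of different types}\label{sec:type}

Let $\lambda<\infty$. We have $H_\lambda\ge\xi_0(1)$, with equality when there is no gate at site $0$. This event has probability $e^{-\lambda}$ and is independent of $\xi_0$. If $\alpha\ge1$, then $\xi_0(1)$ is unbounded from below. Hence so is $H_\lambda$, whereas $H\ge0$.

If $\alpha<1$, put $H':=H_\lambda+b_0/(1+\lambda)$. The same shift turns $\xi_0(1)$ into a positive stable variable with Laplace transform $e^{-c\theta^\alpha}$. So $H'$ has essential infimum $0$, and Chernoff's bound gives
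\[
\P(H'\le x)\le\exp\{-cx^{-\alpha/(1-\alpha)}\}.
\]
On the other hand, in the definition of $H$ there is no reachable weight above $\delta$ with probability $e^{-\delta^{-\alpha}}$, independently of the smaller weights. By \eqref{eq:smallH} and Markov's inequality, for small $x$,
\[
\P(H\le x)\ge\tfrac12\exp\{-Cx^{-2\alpha/(2-\alpha)}\}.
\]
In particular $H$ has essential infimum $0$, so $H'\overset d=aH+b$ with $a>0$ would force $b=0$. Since $2\alpha/(2-\alpha)<\alpha/(1-\alpha)$, the two displays would then contradict each other as $x\to0$.\qed

\begin{thebibliography}{99}
\small
\bibitem{Ald} D. Aldous. Weak concentration for first passage percolation times on graphs and general increasing set-valued processes. \emph{ALEA} 13 (2016). arXiv:1604.06418.
\bibitem{Ale} K. S. Alexander. Approximation of subadditive functions and convergence rates in limiting-shape results. \emph{Ann. Probab.} 25 (1997).
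\bibitem{BCK} Y. Bakhtin, E. Cator and K. Khanin. Space-time stationary solutions for the Burgers equation. \emph{J. Amer. Math. Soc.} 27 (2014).
\bibitem{BSV} J. Baslingker, D. Spivak and B. Vir\'ag. The shape function of last passage percolation up to constants. arXiv:2611.24319 (2026).
\bibitem{BT} Q. Berger and N. Torri. Entropy-controlled last-passage percolation. \emph{Ann. Appl. Probab.} 29 (2019).
\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart. \emph{Concentration Inequalities}. Oxford University Press, 2013.
\bibitem{COP} X. Cheng, F. Otto and M. Palmieri. Asymptotics of a planar isoperimetric problem with a white-noise volume term. arXiv:2609.08726 (2026).
\bibitem{CDS} F. Comets, J. Dalmau and S. Saglietti. Scaling limit of the heavy tailed ballistic deposition model with $p$-sticking. \emph{Ann. Probab.} 51 (2023), 1870--1931. Numbering as in arXiv:2203.06133.
\bibitem{GGN} S. Ganguly, V. Ginsburg and K. Nam. Last passage percolation in hierarchical environments. arXiv:2411.08018 (2024).
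\bibitem{HM} B. Hambly and J. B. Martin. Heavy tails in last-passage percolation. \emph{Probab. Theory Related Fields} 137 (2007).
\bibitem{Mar} J. B. Martin. Limiting shape for directed percolation models. \emph{Ann. Probab.} 32 (2004).
\bibitem{OPW} F. Otto, M. Palmieri and C. Wagner. On minimizing curves in a Brownian potential. arXiv:2503.12471 (2025).
\bibitem{Pen} M. D. Penrose. Growth and roughness of the interface for ballistic deposition. \emph{J. Stat. Phys.} 131 (2008).
\bibitem{Sep} T. Sepp\"al\"ainen. Strong law of large numbers for the interface in ballistic deposition. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 36 (2000).
\bibitem{Sud} T. Sudijono. A linear variance bound for ballistic deposition. arXiv:2609.24056 (2026).
\bibitem{Vold} M. J. Vold. A numerical approach to the problem of sediment volume. \emph{J. Colloid Sci.} 14 (1959).
\end{thebibliography}
\end{document}
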